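\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\s}{\mathcal{S}^{d-1}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\im}[1]{\Vert#1\Vert_{\infty}}
\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\ }
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Sharp Rates in Diffusive Limit]{Sharp Rates in Diffusive Limit of Neutron Transport Equation in General Bounded Domains}
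\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the steady neutron transport equation with diffusive boundary, Guo and Wu proved the $L^\infty$ diffusive limit with rate $\e^{1-\delta}$ in smooth 2D convex domains. We prove that the error is exactly of order $\e$ in every dimension and without convexity, if the normal vector and the boundary source are Dini continuous in space. Neither Dini condition can be replaced by a weaker modulus of continuity. In an arbitrary Lipschitz domain with a bounded source, we determine the error up to one logarithm. In particular, for $0<\alpha<1$ the rate $\e^\alpha$ holds if and only if the limit is $\alpha$-H\"older continuous. The proof uses duality with the Neumann problem and needs no Milne problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Om\subset\mathbb R^d$, $d\geq2$, be a bounded connected Lipschitz domain with outward unit normal $\nu$. Let $\mathrm{d}w$ be the uniform \emph{probability} measure on the sphere $\s$, and let $\Gamma^\pm=\{(x,w)\in\p\Om\times\s:\pm w\cdot\nu>0\}$. For a small Knudsen number $\e$, we study
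\begin{equation}\label{transport}
\left\{\begin{aligned}
\e w\cdot\nabla_xu^\e+u^\e-\bar u^\e&=0&&\text{in }\Om\times\s,\\
u^\e&=\pp[u^\e]+\e g&&\text{on }\Gamma^-,\\
\textstyle\int_{\Om\times\s}u^\e\ud w\ud x&=0,
\end{aligned}\right.
\end{equation}
where
\[
\bar u=\br{u}=\int_{\s}u\ud w,\qquad \pp[u]=\frac1{c_d}\int_{w\cdot\nu>0}u\,(w\cdot\nu)\ud w,\qquad c_d=\int_{\s}(w_1)_+\ud w .
\]
The source $g$ is a Borel function, bounded everywhere by its $L^\infty(\Gamma^-)$ norm $\im g$. Put
\[
G[g]=d\int_{w\cdot\nu<0}g\,|w\cdot\nu|\ud w,\qquad J[g]=d\int_{w\cdot\nu<0}g\,w\,|w\cdot\nu|\ud w .
\]
We always assume the compatibility condition $\int_{\p\Om}G[g]\ud S=0$. The interior solution $U_0\in H^1(\Om)\cap C(\bar\Om)$ is the weak solution of
\begin{equation}\label{neumann}
\Delta U_0=0\ \text{ in }\Om,\qquad \p_\nu U_0=G[g]\ \text{ on }\p\Om,\qquad \int_\Om U_0\ud x=0 .
\end{equation}
For $d=2$ these are the problems of \cite{GW1}. (Our sign in \eqref{neumann} is the one derived in \cite[Section 2.4]{GW1}; Theorem 1.1 there prints $w\cdot\nu$ for $|w\cdot\nu|$.)

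\subsection{Main Result}

A \emph{modulus} is a positive nondecreasing function $\omega$ on $(0,\infty)$ such that $r^{-1/4}\omega(r)$ is nonincreasing. We call a function $\omega$ \emph{Dini} if $\int_0^1\omega(r)\ud r/r<\infty$. A $C^1$ domain is $C^{1,\mathrm{Dini}}$ if $|\nu(x)-\nu(y)|\leq\omega(|x-y|)$ for some Dini modulus $\omega$. This is the usual class, since a bounded nondecreasing Dini function $\omega\not\equiv0$ is dominated by the Dini modulus $\sup_{\lambda\geq1}\lambda^{-1/4}\omega(\lambda r)$. It contains all $C^{1,\alpha}$ domains. Set
\begin{gather*}
\omega_g(r)=\sup_{x,y\in\p\Om,\ |x-y|\leq r}\int_{\s}\big|g(x,w)(w\cdot\nu(x))_--g(y,w)(w\cdot\nu(y))_-\big|\ud w,\\
H=H(\e)=\im g+\int_\e^1\omega_g(r)\frac{\ud r}r .
\end{gather*}

\begin{theorem}\label{main1}
Let $\Om$ be a $C^{1,\mathrm{Dini}}$ domain, convex or not. For $0<\e\leq\e_0(\Om)$, the problem \eqref{transport} has a unique bounded solution, and
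\begin{equation}\label{est1}
\tfrac12\e\im g\leq\nm{u^\e-U_0}_{L^\infty(\Om\times\s)}\leq C(\Om)\,\e H(\e).
\end{equation}
Thus the error is $O(\e|\ln\e|)$ for every bounded $g$, and is exactly of order $\e$ if $\omega_g$ is Dini and $g\neq0$.

If $\omega_g$ is Dini, then moreover $\e^{-1}(u^\e-U_0)\to U_1-w\cdot\nabla U_0$ weakly-$*$ in $L^\infty$. Here $U_1$ is the solution with zero mean, in the sense of \eqref{U1weak}, of
\begin{equation}\label{U1}
\Delta U_1=0,\qquad \p_\nu U_1=-\operatorname{div}_{\p\Om}\Big(J[g]+\frac{d\,c_d}{d+1}\nabla U_0\Big)_{\mathrm{tan}} .
\end{equation}
\end{theorem}

The function $\omega_g$ is Dini whenever $g$ is H\"older continuous in $x$, uniformly in $w$. No regularity in $w$ is required. For rough domains, define
\[
\mu(r)=r\im g+\sup\{|U_0(x)-U_0(y)|:\ x,y\in\bar\Om,\ |x-y|\leq r\}.
\]

\begin{theorem}\label{main2}
Let $\Om$ be a Lipschitz domain and $g$ be bounded. For $0<\e\leq\e_0(\Om)$, the problem \eqref{transport} has a unique bounded solution, and, with constants depending only on $\Om$,
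\begin{equation}\label{est2}
c\,\mu(\e)\leq\nm{u^\e-U_0}_{L^\infty(\Om\times\s)}\leq C\e\int_\e^1\frac{\mu(r)}{r^2}\ud r\leq C'\mu(\e)|\ln\e| .
\end{equation}
In particular, for $0<\alpha<1$, the error is $O(\e^\alpha)$ if and only if $U_0\in C^{\alpha}(\bar\Om)$.
\end{theorem}

\begin{remark}
Some rate $\e^{\alpha}$ with $\alpha=\alpha(\Om)>0$ therefore always holds. In a convex domain, the Neumann solution with bounded data belongs to $W^{1,p}(\Om)$ for all $p<\infty$ \cite{GS}. Hence the rate $\e^{1-\delta}$ of \cite{GW1} holds in every bounded convex domain, including polyhedra, for every bounded $g$.
\end{remark}

The last theorem shows that both Dini conditions are sharp.

\begin{theorem}\label{main3}
Let $\omega$ be a modulus.
\begin{enumerate}
\item In the unit disk there is $g$ with $\omega_g\leq C\omega$ such that $\im{u^\e-U_0}\geq c\,\e\int_\e^1\omega(r)\ud r/r$ for small $\e$. In particular, taking $\omega=1$, the rate $\e|\ln\e|$ is optimal for bounded sources.
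\item If $\omega(0+)=0$ and $\omega$ is not Dini, there are a planar $C^1$ domain with $|\nu(x)-\nu(y)|\leq C\omega(|x-y|)$ and a linear function $g=g(x)$ such that $\e^{-1}\im{u^\e-U_0}\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Background and Methods}

The diffusion approximation of neutron transport goes back to \cite{LK,BLP,BSS}. Wu and Guo \cite{WG} showed that the classical boundary layer expansion fails in $L^\infty$ in a disk, because of the singularity at the grazing set, and introduced a Milne problem with geometric correction. The closest work to ours is that of Guo and Wu \cite{GW1}. They proved weighted $W^{1,\infty}$ bounds for this Milne problem and deduced $\im{u^\e-U_0}\leq C(\delta)\e^{1-\delta}$ for $g\in C^2$ in smooth planar domains of positive curvature. They treated 3D convex domains, with a weaker rate, in \cite{GW2}; see also \cite{Wu}.

The results we know in non-convex domains with this scattering operator are in integral norms. Guo and Wu \cite{GW3} obtained the $L^2$ rate $\e^{1/2}$ for in-flow data. Ouyang \cite{Ou} obtained it for the unsteady problem, including the diffusive boundary. Egger and Schlottbom \cite{ES} proved $L^2$ convergence in Lipschitz domains, with absorption and small in-flow data. Recently, Ouyang and Wu \cite{OW} treated the in-flow problem in $L^\infty$ on convex polygons and in $L^2$ on general polygons.

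We avoid the grazing singularity by never differentiating a boundary layer. The pair $(\bar u^\e,\pp[u^\e])$ solves a symmetric integral equation on $\bar\Om$. By the mean value property, the residual of a harmonic function in this equation is the divergence of a field concentrated within distance $O(\e)$ of $\p\Om$. We test the remainder against the Neumann function of the Laplacian, smoothed at a scale $\Lambda\e$, with $\Lambda$ large and fixed. A local energy estimate recovers the $L^\infty$ norm from the resulting averages with no loss in $\e$. Summation over dyadic scales gives Theorem \ref{main2}. To remove the logarithm, we identify the main term as a singular integral on $\p\Om$ and use its cancellation.

Several ingredients come from elsewhere. The integral formulation is classical; it was used for an in-flow diffusive limit, with the maximum principle, in \cite{DV}. Elliptic test functions appear in the kernel estimates of \cite{EGKM,GW1,GW3}, and Neumann functions play a similar role in homogenization \cite{KLS}. Lemma \ref{layer} follows the idea of Savar\'e's translation method \cite{Sa}. Lemma \ref{campanato} is a standard Campanato iteration (compare \cite{DLK}), and Lemma \ref{wellposed} uses Doeblin's minorization. For $d=3$, the coefficient $3/16$ in \eqref{U1} agrees with the Fuchs--Sondheimer surface correction to conductivity \cite{So}.

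\subsection{Notation and Structure}

Constants $c,C>0$ depend only on $\Om$, unless indicated. In particular, they do not depend on $\e$, $g$, or the parameters $x_0,\rho,\Lambda$ below. We always take $\e\leq\e_0(\Om)$. Write
\[
D_r(x)=\bar\Om\cap B_r(x),\qquad\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Om),\qquad\kappa=\ue^{-\delta/(8\e)},\qquad \mathrm{d}\gamma=|w\cdot\nu|\ud w\ud S .
\]
On $\bar\Om$ we use the measure $\mathrm{d}m=\mathrm{d}x+c_d\e\ud S$. An element of $L^\infty(m)$ is thus a pair of unrelated functions on $\Om$ and on $\p\Om$. Integrals with no indicated measure are taken with respect to $\mathrm{d}x$. Since $\Om$ is Lipschitz,
\begin{equation}\label{volume}
|D_r(x)\cap\{\delta<t\}|\leq Ctr^{d-1},\qquad\int_{D_r(x)}\kappa\ud m\leq C\e r^{d-1}.
\end{equation}
Any $x,y\in\bar\Om$ are joined through $\Om$ by a polygonal line of length at most $C|x-y|$. Hence $\mu(\lambda r)\leq C\lambda\mu(r)$ for $\lambda\geq1$. A weight $W>0$ on $\bar\Om$ is called \emph{tempered} if $W(x)\leq(1+|x-y|/\e)^{d+1}W(y)$ for all $x,y$.

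Section 2 derives the remainder equation. Section 3 contains the elliptic estimates and Section 4 the kinetic ones. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6.

\section{Asymptotic Analysis}

\subsection{Integral Formulation}

Define
\[
t_b(x,w)=\inf\{t>0:x-tw\notin\Om\},\qquad x_t=x-(t\wedge t_b)w,\qquad \mathrm{d}\lambda=\e^{-1}\ue^{-t/\e}\ud t .
\]
By the area formula, almost every line meets $\p\Om$ transversally at finitely many points. Hence, up to a null set, $\Om\times\s$ is a union of chords from $\Gamma^-$ to $\Gamma^+$. With $\ell=t_b(y,-w)$,
\begin{equation}\label{chord}
\int_{\Om\times\s}h\ud w\ud x=\int_{\Gamma^-}\int_0^{\ell}h(y+sw,w)\ud s\ud\gamma,
\end{equation}
and the map from the initial point to the end point of a chord preserves $\mathrm{d}\gamma$. Traces and Green's identity are understood along chords. For $\psi\in L^\infty(m)$ and $k\in L^\infty(\Gamma^-)$, set
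\[
T\psi(x,w)=\int_0^\infty\psi(x_t)\ud\lambda,\qquad \cB k(x,w)=\ue^{-t_b/\e}k(x-t_bw,w).
\]
Then $v=T\psi+\cB k$ is the unique bounded solution of $\e w\cdot\nabla v+v=\psi$ with $v=\psi+k$ on $\Gamma^-$. Let $\Pi v$ be equal to $\bar v$ in $\Om$ and to $\pp[v]$ on $\p\Om$, and put
\[
K=\Pi T,\qquad L=I-K .
\]
The operator $K$ is positive and $K1=1$. A bounded $u$ satisfies the first two lines of \eqref{transport} if and only if
\begin{equation}\label{integral}
u=T\Phi+\e\cB g\quad\text{with}\quad L\Phi=\e\Pi\cB g,
\end{equation}
and in that case $\Phi=\Pi u$.

\begin{lemma}\label{symmetric}
The operator $K$ is symmetric with respect to $m$.
\end{lemma}
\begin{proof}
Let $n$ be the Lebesgue measure on $[0,\ell]$ plus an atom of mass $\e$ at each end. By \eqref{chord},
\[
\int\eta K\psi\ud m=\frac1\e\int_{\Gamma^-}\iint_{0\leq s<t\leq\ell}\ue^{-(t-s)/\e}\psi(y+sw)\eta(y+tw)\ud n(s)\ud n(t)\ud\gamma .
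\]
Reversing the chords exchanges $\psi$ and $\eta$.
\end{proof}

\subsection{Residual of Interior Solutions}

We call $V\in H^1(\Om)$ \emph{admissible} if $\Delta V\in C_c^\infty(\Om)$ and the weak normal derivative $\p_\nu V$ is bounded. Such a function is smooth in $\Om$ and continuous on $\bar\Om$ (see Section 3.1). If $\p_\nu V=G[k]$, we define the \emph{residual} $f$ and the \emph{current} $F$ of the pair $(V,k)$ by
\[
v=TV+\e\cB k,\qquad f=\Pi v-V-\frac{\e^2}d\Delta V,\qquad F=\br{wv}+\frac\e d\nabla V .
\]
For a vector field $a$, put
\[
\cF[a](x)=\int_{\delta(x)}^\infty\br{w\Big(t\,w\cdot a(x)-\int_0^{t\wedge t_b}w\cdot a(x-sw)\ud s\Big)}\ud\lambda .
\]
We shall often use the elementary bound
\begin{equation}\label{tail}
\int_{\delta(x)}^\infty(1+t/\e)^n\ud\lambda\leq C(n)\kappa(x)^2 .
\end{equation}

\begin{lemma}\label{residual}
For every $\eta\in H^1(\Om)\cap C(\bar\Om)$,
\begin{equation}\label{div}
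\int f\eta\ud m=\e\int_\Om F\cdot\nabla\eta .
\end{equation}
Moreover, $f=f^\flat+O(E)$ and $F=F^\flat+O(E)$, where $E(x)=\int_0^\infty t^3\sup_{B_t(x)}|\nabla\Delta V|\ud\lambda$ and
\[
f^\flat(x)=\int_{\delta(x)}^\infty\Pi[V(x_t)-V(x)]\ud\lambda+\e\Pi\cB k,\qquad F^\flat=\cF[\nabla V]+\e\br{w\cB k}.
\]
\end{lemma}
\begin{proof}
By density we may assume that $\eta$ is Lipschitz. Green's identity for $v$ gives
\[
\int_\Om(\bar v-V)\eta=\e\int_\Om\br{wv}\cdot\nabla\eta-\e\int_{\p\Om}\Big(c_d\pp[v]-c_dV-\frac\e dG[k]\Big)\eta\ud S .
\]
Since $\int_{\p\Om}G[k]\eta\ud S=\int_\Om(\nabla V\cdot\nabla\eta+\eta\Delta V)$, this is \eqref{div}. Next,
\begin{align*}
f-\e\Pi\cB k&=\int_0^\infty\Big(\Pi[V(x_t)-V(x)]-\frac{t^2}{2d}\Delta V(x)\Big)\ud\lambda,\\
F-\e\br{w\cB k}&=\int_0^\infty\br{w\big(V(x_t)-V(x)+t\,w\cdot\nabla V(x)\big)}\ud\lambda .
\end{align*}
For $t<\delta(x)$, the divergence theorem shows that $\p_t\br{V(x-tw)}$ and $-\br{wV(x-tw)}$ are $t/d$ times the means over $B_t(x)$ of $\Delta V$ and $\nabla V$, respectively. Applying the first fact to $V$ and to $\nabla V$, we see that both integrands are $O(t^3\sup_{B_t(x)}|\nabla\Delta V|)$. For $t>\delta(x)$, we have $|\Delta V(x)|\leq t\sup_{B_t(x)}|\nabla\Delta V|$, because $\Delta V$ vanishes on $\p\Om$.
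\end{proof}

\begin{lemma}\label{weighted}
For a tempered weight $W$ and $p=1,2$,
\begin{align}
\int_\Om W\kappa^{-1}|\cF[a]|^p&\leq C\e^p\int_\Om W\kappa|a|^p,\label{w1}\\
\int W\kappa^{-1}|f^\flat|^2\ud m+\int_\Om W\kappa^{-1}|F^\flat|^2&\leq C\e^2\int_\Om W\kappa|\nabla V|^2+C\e^2\im k^2\int W\kappa\ud m.\label{w2}
\end{align}
\end{lemma}
\begin{proof}
Since $\delta(x-sw)\leq2\max(s,\delta(x))$, we have
\begin{align*}
\mathcal I(x,w):=\int_{\delta(x)}^\infty\int_0^{t\wedge t_b}|a(x-sw)|\ud s\ud\lambda&=\int_0^{t_b}\ue^{-\max(s,\delta(x))/\e}|a(x-sw)|\ud s\\
&\leq\kappa(x)\int_0^{t_b}\ue^{-s/(2\e)}(\kappa|a|)(x-sw)\ud s .
\end{align*}
By H\"older's inequality, $W\kappa^{-1}\mathcal I^p\leq C\e^{p-1}\int_0^{t_b}\ue^{-s/(4\e)}(W\kappa|a|^p)(x-sw)\ud s$. We integrate, using Fubini's theorem in $\Om$ and \eqref{chord} on $\p\Om$, to get
\[
\int W\kappa^{-1}\Pi[\mathcal I^p]\ud m\leq C\e^p\int_\Om W\kappa|a|^p .
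\]
This controls the line integral in $\cF[a]$ and, with $a=\nabla V$, the first term of $f^\flat$. The other terms are handled by \eqref{tail} and $|\cB k|\leq\kappa\im k$.
\end{proof}

\subsection{Remainder Equation and Duality}

From now on, $f,F$ belong to the pair $(U_0,g)$, for which $E=0$. If $u^\e$ solves \eqref{transport} and $c_*$ is any constant, then by \eqref{integral} the remainder $R=\Pi u^\e-U_0-c_*$ satisfies
\[
LR=f,\qquad u^\e-U_0-c_*=TR+(TU_0-U_0+\e\cB g).
\]
The last bracket is $O(\mu(\e))$, and $u^\e-U_0$ has zero mean. Hence
\begin{equation}\label{reduce}
\im{LR}\leq C\mu(\e),\qquad\im{u^\e-U_0}\leq2\im R+C\mu(\e).
\end{equation}
Let $\xi\in C_c^\infty(\Om)$ have zero mean, let $\phi$ solve
\begin{equation}\label{dualproblem}
-\Delta\phi=\xi\ \text{ in }\Om,\qquad\p_\nu\phi=0\ \text{ on }\p\Om,
\end{equation}
and let $f_\phi,F_\phi$ belong to the pair $(\phi,0)$. Then $\frac{\e^2}d\xi=L\phi+f_\phi$. Lemma \ref{symmetric} and \eqref{div} yield the basic identity
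\begin{equation}\label{duality}
\int_\Om R\xi=\frac d\e\int_\Om F\cdot\nabla\phi+\frac d{\e^2}\int Rf_\phi\ud m=:I_1+I_2 .
\end{equation}

\section{Regularity of the Neumann Problem}

For $x_0\in\bar\Om$ and $\e\leq\rho\leq1$, put
\[
\sigma(x)=\rho+|x-x_0|,\qquad r_j=2^j\rho,\qquad A_j=\{x\in\bar\Om:r_j\leq\sigma(x)<2r_j\}.
\]
Sums over these scales run over $j\geq0$ with $r_j\leq1+\operatorname{diam}\Om$. The weights $\sigma^n$ with $|n|\leq d+1$ are tempered. A solution $\phi$ of \eqref{dualproblem} is a \emph{test function at $(x_0,\rho)$} if
\[
\nm\xi_{L^1}\leq1,\qquad|\xi|+\sigma|\nabla\xi|\leq\sigma^{-d}.
\]
For such $\phi$, the error in Lemma \ref{residual} satisfies $E\leq C\e^3\sigma^{-d-1}$.

\subsection{Lipschitz Domains}

For admissible $V$ and $x\in\bar\Om$, define
\[
\cN(V;x,s)=\Big(s^{-d}\int_{D_s(x)}|\nabla V|^2\Big)^{1/2}+\nm{\p_\nu V}_{L^\infty(\p\Om\cap B_s(x))}+s\nm{\Delta V}_{L^\infty(B_s(x))}.
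\]
We use two classical facts. First, $V$ is H\"older continuous on $\bar\Om$ with an exponent depending only on $\Om$, and there are $r_0>0$, $C_0\geq3$ such that
\begin{equation}\label{moser}
\osc_{D_s(x)}V\leq Cs\,\cN(V;x,C_0s)\qquad(s\leq r_0).
\end{equation}
This is the De Giorgi--Moser estimate \cite[Theorems 8.17 and 8.24]{GT} with Poincar\'e's inequality. It is applied after flattening and even reflection, which turn the Neumann data into the divergence of a bounded field. Second, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\cN(U_0;x,s)\leq C\mu(s)/s .
\end{equation}

\begin{lemma}\label{layer}
For admissible $V$, $t>0$ and $s\leq2(1+\operatorname{diam}\Om)$,
\[
\int_{D_s(x)\cap\{\delta<t\}}|\nabla V|^2\leq Cts^{d-1}\cN(V;x,3s)^2,\qquad\int_{D_s(x)}\kappa|\nabla V|^2\leq C\e s^{d-1}\cN(V;x,3s)^2 .
\]
\end{lemma}
\begin{proof}
The second bound follows from the first by integration in $t$. By covering, we may assume that $s$ is small. The first bound is trivial unless $t\leq cs$ and $D_s(x)$ meets $\{\delta<t\}$. In that case, $\Om$ is given near $B_{3s}(x)$ by $y_d>Z(y')$ with $Z$ Lipschitz. Take $\eta\in C_c^\infty(B_{3s}(x))$ with $0\leq\eta\leq1$, $\eta=1$ on $B_{2s}(x)$ and $|\nabla\eta|\leq C/s$. Let $\Theta(y)=y+C't\eta(y)\mathbf e_d$.

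For $C'$ large and then $c$ small, $\Theta$ is a diffeomorphism with $|\nabla\Theta-I|\leq Ct/s$ which maps $\Om$ into itself, and $\Sigma=\Om\setminus\Theta(\Om)$ contains $B_s(x)\cap\{0<\delta<t\}$. The set $\Sigma$ is the union of the vertical segments from $y\in\p\Om$ to $\Theta(y)$, so $|\Sigma|\leq Cts^{d-1}$.

The function $V$ minimizes $h\mapsto\int_\Om(\frac12|\nabla h|^2+h\Delta V)-\int_{\p\Om}h\,\p_\nu V\ud S$ over $H^1(\Om)$. Comparing $V$ with $V\circ\Theta$, and writing $\cN=\cN(V;x,3s)$, we get
\[
\frac12\int_\Sigma|\nabla V|^2\leq\frac{Ct}s\int_{D_{3s}(x)}\big(|\nabla V|^2+\cN|\nabla V|\big)+C\cN\int_\Sigma|\nabla V| .
\]
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{test}
Every test function satisfies $\cN(\phi;x,\sigma(x)/2)\leq C\sigma(x)^{1-d}$, and
\[
\int_{A_j}\kappa|\nabla\phi|^2\leq C\e r_j^{1-d},\qquad\int_{A_j}f_\phi^2\ud m+\int_{A_j}|F_\phi|^2\leq C\e^3r_j^{1-d}.
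\]
\end{lemma}
\begin{proof}
Let $D(x)=D_{c\sigma(x)}(x)$ with $c$ small, and let $Q=\sup_x\sigma(x)^{d-2}\int_{D(x)}|\nabla\phi|^2<\infty$. By covering, $\cN(\phi;x,\sigma(x)/2)\leq C\sigma(x)^{1-d}(Q^{1/2}+1)$. Let $a$ and $b$ be the infimum and supremum of $\phi$ on $D(x)$. Testing \eqref{dualproblem} with $\min(\max(\phi,a),b)-a$, and then using \eqref{moser}, we obtain
\[
\int_{D(x)}|\nabla\phi|^2\leq b-a\leq C\sigma(x)^{2-d}(Q^{1/2}+1).
\]
Hence $Q\leq C$, which proves the first claim. Lemma \ref{layer} gives the second. For the third, use \eqref{w2} with $W=\min(1,\sigma/r_j)^d$ and the bound for $E$. The left side is then at most $C\e^3\sum_i\min(1,r_i/r_j)^dr_i^{1-d}\leq C\e^3r_j^{1-d}$.
\end{proof}

\subsection{Dini Domains}

In the rest of Section 3, $\Om$ is $C^{1,\mathrm{Dini}}$ with modulus $\omega$. \emph{Normal coordinates at $z\in\p\Om$} are Cartesian coordinates in which $z=0$ and $\Om$ is locally $\{y_d>Z(y')\}$, with $|\nabla Z(y')|\leq C\omega(|y'|)$. If $z$ is a nearest boundary point to $x$, then $x=\delta(x)\mathbf e_d$. We write $V^\sharp(y)=V(y',y_d+Z(y'))$. Define the excess
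\[
\cE(V;x,s)=\min_{p\in\mathbb R^d}\cN(V-p\cdot y;x,s).
\]

\begin{lemma}\label{campanato}
For all $x\in\bar\Om$,
\begin{equation}\label{campU}
\sup_{s\geq\e}\cN(U_0;x,s)+\sum_j\cE(U_0;x,6r_j)\leq CH .
\end{equation}
If $\omega_g$ is Dini, then $U_0\in C^1(\bar\Om)$. Every test function belongs to $C^1(\bar\Om)$ and satisfies, with $\sigma=\sigma(x)$,
\begin{equation}\label{campphi}
|\nabla\phi(x)|\leq C\sigma^{1-d},\qquad\cE(\phi;x,s)\leq C\sigma^{1-d}\big(\omega(s)+(s/\sigma)^{1/2}\big)\quad(s\leq\sigma/2).
\end{equation}
\end{lemma}
\begin{proof}
Fix an admissible $V$ and a point $x$, and drop them from the notation. Let $p_s$ realize $\cE(s)$, and put
\[
\alpha(s)=\osc_{\p\Om\cap B_s(x)}\p_\nu V+s\nm{\Delta V}_{L^\infty(B_s(x))},\qquad b(s)=\omega(s)\cN(s)+\alpha(s).
\]

\step1{Decay of the excess}
We claim that for small $s$ and $\theta\leq1/16$,
\begin{equation}\label{decay}
\cE(\theta s)\leq C\theta\cE(s)+C(\theta)b(s).
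\end{equation}
Suppose $\delta(x)<s/8$, and use normal coordinates at a nearest boundary point. Let $G_0$ be the mean of $\p_\nu V$ on $\p\Om\cap B_s(x)$. Let $h$ be harmonic in the half ball $B^+_{s/2}$, equal to $V^\sharp$ on the curved part of its boundary, with $-\p_dh=G_0$ on the flat part. The coefficients of the equation for $V^\sharp$ differ from the identity by $O(\omega(s))$. Testing both equations with $V^\sharp-h$ gives
\[
s^{-d}\int_{B^+_{s/2}}|\nabla V^\sharp-\nabla h|^2\leq Cb(s)^2 .
\]
The tangential derivatives of $h-p_s\cdot y$ extend harmonically by even reflection. Together with $\Delta h=0$, this gives $s|\nabla^2h|\leq C(\cE(s)+b(s))$ on $B^+_{s/4}$.

Take $p=\nabla h(x)$, so that $|p|\leq C\cN(s)$. The two preceding estimates bound the gradient term of $\cN(V-p\cdot y;x,\theta s)$ by the right side of \eqref{decay}. If $B_{\theta s}(x)$ meets $\p\Om$, then $|x|\leq\theta s$, and so $|p_d+G_0|\leq C\theta(\cE(s)+b(s))$. This bounds $\p_\nu V-p\cdot\nu$ as required. The term with $\Delta V$ is at most $b(s)$. If $\delta(x)\geq s/8$, the same argument applies with the harmonic replacement of $V$ in $B_{s/8}(x)$.

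\step2{Iteration}
Fix $\theta$ with $C\theta\leq\theta^{1/2}$. Let $s_k=\theta^ks_0$ with $s_0$ small. We have $|p_{s_{k+1}}-p_{s_k}|\leq C(\cE(s_k)+\cE(s_{k+1}))$ and $\cN(s_k)\leq C(\cE(s_k)+|p_{s_k}|)$. Summing \eqref{decay}, and then using the discrete Gr\"onwall inequality with $\sum_k\omega(s_k)\leq C$, we get
\begin{equation}\label{iterate}
\cN(s_n)+\sum_{k\leq n}\cE(s_k)\leq C\cN(s_0)+C\sum_{k<n}b(s_k)\leq C\cN(s_0)+C\sum_{k<n}\alpha(s_k).
\end{equation}
Suppose that $\alpha$ has a nondecreasing Dini majorant independent of $x$, and take $s_0$ independent of $x$. Then \eqref{decay} gives $\cE(s_k)$ a summable majorant independent of $x$. The means of $\nabla V$ over $D_{s_k}(x)$ are continuous in $x$ and converge uniformly, so $V\in C^1(\bar\Om)$.

\step3{Synthesis}
For $U_0$, we have $\alpha(s)\leq d\,\omega_g(2s)$, and $\cN(s)\leq C\im g$ for $s\geq s_0=c$ by the energy estimate. Thus \eqref{iterate} gives \eqref{campU}. For $\phi$, take $s_0=c\sigma$. Then $\alpha(s_k)\leq C\theta^k\sigma^{1-d}$, and $\cN(s_0)\leq C\sigma^{1-d}$ by Lemma \ref{test}. Hence $\cN(s_k)\leq C\sigma^{1-d}$ for all $k$, which bounds $\nabla\phi(x)$. Finally, \eqref{decay} gives
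\[
\cE(s_k)\leq C\sigma^{1-d}\sum_{i\leq k}\theta^{(k-i)/2}(\omega(s_i)+\theta^i),
\]
and $\omega(s_i)\leq\theta^{-(k-i)/4}\omega(s_k)$. This proves \eqref{campphi}.
\end{proof}

\subsection{Cancellation at the Boundary}

Set
\[
\beta=\sigma^{1-d}\big(\omega(\e)+(\e/\sigma)^{1/2}\big),\qquad\vartheta=\omega(\e)|\ln\e|+(\e/\rho)^{1/2}.
\]
The weight $\beta$ is tempered. Note that $\omega(\e)|\ln\e|\leq2\int_\e^{\sqrt\e}\omega(r)\ud r/r\to0$. Summing \eqref{volume} over the $A_j$, we find
\begin{equation}\label{beta}
\int_{\p\Om}\beta\ud S+\frac1\tau\int_\Om\ue^{-\delta/(8\tau)}\beta+\e\int\sigma^{-d-1}\ud m\leq C\vartheta\qquad\text{for all }\tau>0 .
\end{equation}

\begin{lemma}\label{fine}
Let $\phi$ be a test function with $\rho\geq4C_0\e$, and let $k\in L^\infty(\Gamma^-)$. Then
\begin{gather}
|f_\phi|\leq C\e\kappa^2\beta+C\e^3\sigma^{-d-1},\qquad\int|f_\phi|\ud m\leq C\e^2\vartheta,\label{fine1}\\
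\Big|d\int_\Om\br{w\cB k}\cdot\nabla\phi-\e\int_{\p\Om}J[k]\cdot\nabla\phi\ud S\Big|\leq C\e\vartheta\im k .\label{fine2}
\end{gather}
\end{lemma}
\begin{proof}
\step1{Affine approximation}
Let $p(x)$ be the mean of $\nabla\phi$ over $D_\e(x)$. By \eqref{campphi}, we have $|p|\leq C\sigma^{1-d}$ and $\cN(\phi-p(x)\cdot y;x,2C_0\e)\leq C\beta(x)$. In particular, $|p\cdot\nu|\leq C\beta$ on $\p\Om$, and $|p(x)-p(y)|\leq C\beta(x)$ for $|x-y|\leq\e$. Applying \eqref{moser} along a chain of at most $C(1+|y-z|/\e)$ balls of radius $2\e$, we get
\begin{equation}\label{affine}
|\phi(y)-\phi(z)-p(z)\cdot(y-z)|\leq C\e\beta(z)(1+|y-z|/\e)^{d+3}\qquad(y,z\in\bar\Om).
\end{equation}
Also, Lemma \ref{layer} with $t\to0$ gives $\int_{\p\Om\cap B_\e(z)}|\nabla\phi-p(z)|^2\ud S\leq C\e^{d-1}\beta(z)^2$. By covering and \eqref{beta},
\begin{equation}\label{trace}
\int_{\p\Om}|\nabla\phi-p|\ud S\leq C\vartheta .
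\end{equation}

\step2{Exit times}
Let $x\in\bar\Om$ and $t>\delta(x)$, and use normal coordinates at a nearest boundary point $z$. Put $h_t(a)=t$ for $a\leq0$ and $h_t(a)=\min(t,\delta(x)/a)$ for $a>0$. We claim that
\begin{equation}\label{exit}
\br{|t\wedge t_b-h_t(w_d)|}\leq Ct\omega(t).
\end{equation}
This is trivial unless $t$ is small. For small $t$, we have $|Z(y')|\leq\eta|y'|$ on $|y'|\leq t$, with $\eta=C\omega(t)\leq1/4$. Therefore both $t\wedge t_b$ and $h_t(w_d)$ lie between $h_t(w_d+\eta)$ and $h_t(w_d-\eta)$. The difference of these two bounds has mean $O(t\eta)$. Indeed, on $|w_d|\leq1/2$ the law of $w_d$ has bounded density, and $h_t$ has total variation at most $t$. On $|w_d|>1/2$ we use that $|h_t'(a)|\leq4t$ for $|a|\geq1/4$. This proves \eqref{exit}.

The points $x$ and $x_t$ are within $2t$ of $z$, and $|p_d(z)|\leq C\beta(z)$. So \eqref{affine} and \eqref{exit} give
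\begin{equation}\label{flight}
\br{|\phi(x_t)-\phi(x)+h_t(w_d)\,w'\cdot p'(z)|}\leq C\e\beta(x)(1+t/\e)^{2d+4},
\end{equation}
where a prime denotes the first $d-1$ components.

\step3{Synthesis}
The symmetry $w'\mapsto-w'$ gives $\Pi[h_t(w_d)w']=0$ at $x$. Hence Lemma \ref{residual}, \eqref{flight}, \eqref{tail} and \eqref{beta} yield \eqref{fine1}. Next, by \eqref{chord},
\[
\int_\Om\br{w\cB k}\cdot\nabla\phi=\int_{\Gamma^-}k\int_0^\ell\ue^{-s/\e}\p_s\phi(y+sw)\ud s\ud\gamma=\int_{\Gamma^-}k\,\big(T\phi(y,-w)-\phi(y)\big)\ud\gamma .
\]
By \eqref{flight} with $x=z=y$, the last bracket equals $\e w\cdot p(y)$, up to an error whose integral over the incoming $w$ is $O(\e\beta(y))$. Now \eqref{fine2} follows from \eqref{beta} and \eqref{trace}.
\end{proof}

\begin{lemma}\label{cancel}
Every test function satisfies $\big|\int_{\p\Om\cap B_r(x_0)}\nabla\phi\ud S\big|\leq C$ for all $r>0$.
\end{lemma}
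\begin{proof}
By \eqref{campphi}, we may assume that $\delta(x_0)<r\leq c$. Use normal coordinates at a boundary point nearest to $x_0$. Enlarging the region of integration to the graph over $|y'|<4r$ changes the integral by $O(1)$. On this graph, $|\nabla Z|\leq C\omega(\sigma)$, and the Neumann condition reads $\p_d\phi=\nabla Z\cdot\nabla'\phi$. So the integral equals
\[
\Big(\int_{|y'|<4r}\nabla'\phi^\sharp(y',0)\ud y',\,0\Big)+O\Big(1+\int_{\p\Om}\omega(\sigma)\sigma^{1-d}\ud S\Big).
\]
The error is $O(1)$, since $\omega$ is Dini. On the connected hemisphere $\{|y|=4r,\ y_d\geq0\}$ we have $|\nabla\phi^\sharp|\leq Cr^{1-d}$, so $\phi^\sharp$ oscillates there by at most $Cr^{2-d}$. The divergence theorem shows that the main term is also $O(1)$.
\end{proof}

\section{Remainder Estimate}

\subsection{Preliminaries}

In this section $\Om$ is Lipschitz. We decrease $r_0\leq1$ if necessary. By the uniform cone property, for $r\leq r_0$ and $x\in\bar\Om$ there is a point $x^r$ with $3r\leq|x^r-x|\leq Cr$ such that
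\begin{equation}\label{cone}
\delta(y+s(z-y))\geq cs|z-y|\qquad\text{for }y\in D_r(x),\ z\in B_r(x^r),\ 0\leq s\leq1 .
\end{equation}
Using a finite $r$-net, we choose $x\mapsto x^r$ measurable with finitely many values. If $y\in\p\Om$ has a normal, the direction $w$ of $z-y$ satisfies $w\cdot\nu(y)\leq-c$.

Fix a radial $\chi\in C_c^\infty(B_1)$ with $\chi\geq0$ and $\int\chi=1$, and let $\chi_{x,r}(z)=r^{-d}\chi((z-x^r)/r)$. For $\psi\in L^\infty(m)$, define
\[
S_r\psi(x)=\int_\Om\psi\chi_{x,r},\qquad M_r^2=\sup_{x\in\bar\Om}r^{-d}\int_{D_r(x)}\psi^2\ud m,\qquad q=T\psi-\psi,\qquad\nm q_W^2=\int_\Om W\br{q^2}.
\]

\begin{lemma}\label{poincare}
For $\e\leq r\leq r_0$ and $x\in\bar\Om$,
\begin{equation}\label{poin}
\int_{D_r(x)}\Big(1+\frac r\e\kappa\Big)|\psi-S_r\psi(x)|^2\ud m\leq C\frac{r^2}{\e^2}\int_{D_{Cr}(x)}\br{q^2}.
\end{equation}
Moreover, there is a Lipschitz function $\tilde\psi$ such that, for every tempered weight $W$,
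\begin{equation}\label{smooth}
\int W|\psi-\tilde\psi|^2\ud m+\e^2\int_\Om W|\nabla\tilde\psi|^2\leq C\nm q_W^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ and $z=y+tw$ be as in \eqref{cone}, so that $r\leq t\leq Cr$. Since $\e w\cdot\nabla T\psi=-q$,
\[
\psi(z)-\psi(y)=q(y,w)-q(z,w)-\frac1\e\int_0^tq(y+sw,w)\ud s,
\]
where $q(y,w)=0$ if $y\in\p\Om$. Let $\Sigma_y$ be the set of directions from $y$ to $B_r(x^r)$, and let $t(y,w)$ be the time at which the ray leaves this ball. Averaging over $z$ in polar coordinates gives
\[
|\psi(y)-S_r\psi(x)|^2\leq C\int_{\Sigma_y}\Big(q(y,w)^2+\frac r{\e^2}\int_0^{t(y,w)}q(y+sw,w)^2\ud s\Big)\ud w .
\]
We integrate against $(1+r\kappa/\e)\ud m(y)$. The term $q(y,w)^2$ is harmless, as $r\geq\e$. On $\p\Om$ the measure is at most $Cr\ud S$, and we apply \eqref{chord} with $|w\cdot\nu|\geq c$. In $\Om$ we substitute $\hat y=y+sw$. For fixed $(\hat y,w)$, let $s_1\leq Cr$ be the supremum of the values of $s$ that occur. By \eqref{cone}, $\delta(\hat y-sw)\geq c(s_1-s)$ for $0\leq s\leq s_1$. Hence $\int_0^{s_1}(1+r\kappa/\e)(\hat y-sw)\ud s\leq Cr$, which proves \eqref{poin}.

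Next, take a partition of unity $\{\eta_i\}$ on $\bar\Om$, subordinate to balls $B_\e(x_i)$ of bounded overlap, with $|\nabla\eta_i|\leq C/\e$. Put $\tilde\psi=\sum_i\eta_iS_\e\psi(x_i)$. Then
\[
|\psi-\tilde\psi|+\e|\nabla\tilde\psi|\leq C\sum_i\mathbf 1_{B_\e(x_i)}|\psi-S_\e\psi(x_i)|,
\]
and \eqref{smooth} follows from \eqref{poin} with $r=\e$.
\end{proof}

\subsection{$L^2$ Estimate}

\begin{lemma}\label{energy}
We have $\int_\Om\br{q^2}\leq\int\psi L\psi\ud m$. For $r\geq2(d+1)\e$, $x_0\in\bar\Om$ and $\zeta=(1+|x-x_0|/r)^{-d-1}$,
\begin{equation}\label{en}
\nm q_\zeta^2\leq2\int\zeta\psi L\psi\ud m+C\e^2r^{d-2}M_r^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $v=T\psi$, so that $q^2=-\frac\e2w\cdot\nabla v^2-\psi q$, and $v=\psi$ on $\Gamma^-$. For any Lipschitz $\zeta\geq0$, Green's identity and $\br w=0$ give
\[
\nm q_\zeta^2=\frac\e2\int_\Om\br{(w\cdot\nabla\zeta)(v^2-\psi^2)}-\frac\e2\int_{\Gamma^+}\zeta(v^2-\psi^2)\ud\gamma-\int_\Om\zeta\psi\bar q .
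\]
Since $v^2-\psi^2=q^2+2\psi q$ and $\Pi q=-L\psi$, we obtain
\[
\nm q_\zeta^2\leq\int\zeta\psi L\psi\ud m+\frac\e2\int_\Om|\nabla\zeta|\br{q^2+2|\psi q|}.
\]
The choice $\zeta=1$ proves the first claim. For the second, use $|\nabla\zeta|\leq(d+1)\zeta/r$, Young's inequality, and $\int\zeta\psi^2\ud m\leq Cr^dM_r^2$.
\end{proof}

\subsection{$L^\infty$ Estimate}

\begin{lemma}\label{wellposed}
We have $\im\psi\leq C(M_\e+\im{L\psi})$. The problem \eqref{transport} has a unique bounded solution.
\end{lemma}
\begin{proof}
In the definition of $K\psi(x)$, keep only the flights which end in $B_\e(x^\e)$. By \eqref{cone}, there is $c\in(0,1)$, independent of $\e$, such that $K'=K-cS_\e$ is a positive operator. Since $K'1=1-c$, its norm on $L^\infty(m)$ is $1-c$. The identity $(I-K')\psi=cS_\e\psi+L\psi$ gives the estimate.

As $S_\e$ has finite rank, $L=(I-K')-cS_\e$ is Fredholm of index zero. If $L\psi=0$, then $q=0$ by Lemma \ref{energy}, and $\psi$ is constant by \eqref{poin}. So the range of $L$ has codimension one. By Lemma \ref{symmetric}, it consists of the functions with zero $m$-integral. By \eqref{div} with $\eta=1$, it contains $f=\e\Pi\cB g-LU_0$. Thus \eqref{integral} has a solution, unique up to a constant, and the normalization fixes that constant.
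\end{proof}

\begin{theorem}\label{stability}
Let $\rho=\Lambda\e\leq r_0$ with $\Lambda\geq2(d+1)$, and put $X=\im{S_\rho\psi}+\Lambda^2\im{L\psi}$. Then, for all $x\in\bar\Om$ and $r\geq\rho$,
\[
\int_{D_\rho(x)}(1+\Lambda\kappa)\psi^2\ud m\leq C\rho^dX^2,\qquad M_r\leq CX,\qquad\im\psi\leq C\Lambda^{d/2}X .
\]
\end{theorem}
\begin{proof}
First take $r=N\rho$ with $N\geq1$. For any center $x_0$, \eqref{en} gives
\begin{equation}\label{st}
\Lambda^2r^{-d}\nm q_\zeta^2\leq C(XM_r+N^{-2}M_r^2).
\end{equation}
Cover $D_r(x_0)$ by balls of radius $\rho$ with bounded overlap, and sum \eqref{poin} over them. Taking the supremum over $x_0$, we get $M_r^2\leq C(X^2+XM_r+N^{-2}M_r^2)$. Fix $N=N(\Om)$ so large that the last term is absorbed. Then $M_{N\rho}\leq CX$.

Now \eqref{st}, \eqref{poin} and \eqref{volume} give the first bound. The second follows by covering. The third follows from Lemma \ref{wellposed} and $M_\e\leq\Lambda^{d/2}M_\rho$.
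\end{proof}

\section{Diffusive Limit}

Existence and uniqueness were shown in Lemma \ref{wellposed}. Fix $\chi_0\in C_c^\infty(\Om)$ with $\int\chi_0=1$, and choose $c_*$ so that $\int_\Om R\chi_0=0$. Let $\rho=\Lambda\e\leq r_0$, where $\Lambda\geq\max(4C_0,2d+2)$ will be chosen depending only on $\Om$. The quantities $q$ and $X$ now refer to $\psi=R$. For $x_0\in\bar\Om$, take $\xi=\chi_{x_0,\rho}-\chi_0$. Then $\phi$ is a bounded multiple of a test function at $(x_0,\rho)$, and \eqref{duality} reads $S_\rho R(x_0)=I_1+I_2$. By \eqref{reduce} and Theorem \ref{stability},
\begin{equation}\label{close}
X\leq\sup_{x_0}(|I_1|+|I_2|)+C\Lambda^2\mu(\e),\qquad\im{u^\e-U_0}\leq C\Lambda^{d/2}X+C\mu(\e).
\end{equation}

\subsection{Lipschitz Domains}

\begin{proof}[Proof of Theorem \ref{main2}]
\step1{Local energy}
Let $\zeta_j=(1+|x-x_0|/r_j)^{-d-1}$, so that $\zeta_j\geq c$ on $A_j$. By \eqref{w2}, Lemma \ref{layer}, \eqref{cacc} and a covering by balls of radius $r_j$,
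\[
Y_j^2:=\int\zeta_j\kappa^{-1}f^2\ud m+\int_\Om\zeta_j\kappa^{-1}|F|^2\leq C\e^3r_j^{d-3}\mu(r_j)^2 .
\]
By \eqref{div}, \eqref{smooth} and $M_{r_j}\leq CX$,
\[
\int\zeta_jRf\ud m=\int\zeta_j(R-\tilde R)f\ud m+\e\int_\Om F\cdot\nabla(\zeta_j\tilde R)\leq CY_j\big(\nm q_{\zeta_j}+\e r_j^{d/2-1}X\big).
\]
Hence \eqref{en} yields $\nm q_{\zeta_j}\leq C(Y_j+\e r_j^{d/2-1}X)$.

\step2{Upper bound}
Lemma \ref{test} and the Cauchy--Schwarz inequality on each $A_j$ give
\[
|I_1|\leq\frac C\e\sum_jY_j(\e r_j^{1-d})^{1/2}\leq C\e\sum_j\frac{\mu(r_j)}{r_j}.
\]
By \eqref{div}, $\int Rf_\phi\ud m=\int(R-\tilde R)f_\phi\ud m+\e\int_\Om F_\phi\cdot\nabla\tilde R$. So \eqref{smooth}, Lemma \ref{test} and Step 1 give
\[
|I_2|\leq\frac C{\e^2}\sum_j\nm q_{\zeta_j}(\e^3r_j^{1-d})^{1/2}\leq C\e\sum_j\frac{\mu(r_j)}{r_j}+C\Lambda^{-1/2}X .
\]
Fix $\Lambda$ with $C\Lambda^{-1/2}\leq1/2$, and absorb $X$ in \eqref{close}. Both $\mu(\e)$ and $\e\sum_j\mu(r_j)/r_j$ are at most $C\e\int_\e^1\mu(r)r^{-2}\ud r$. This proves the upper bound. The last inequality in \eqref{est2} follows from $\mu(r)\leq Cr\mu(\e)/\e$ for $r\geq\e$.

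\step3{Lower bound}
Let $\mathcal D=\im{u^\e-U_0}$. The traces of $u^\e-U_0$ are bounded by $\mathcal D$, so the boundary condition gives $\e\im g\leq2\mathcal D$. The equation gives $\e|w\cdot\nabla u^\e|\leq2\mathcal D$. Hence $|U_0(x)-U_0(y)|\leq2\mathcal D(1+|x-y|/\e)$ for almost every segment $(x,y)\subset\Om$, and by continuity for all of them. By \eqref{cone} with $r=2\e$, two points at distance at most $\e$ are joined by two such segments of length at most $C\e$. Thus $\mu(\e)\leq C\mathcal D$.
\end{proof}

\subsection{Dini Domains}

\begin{proof}[Proof of Theorem \ref{main1}]
The lower bound was just proved. By \eqref{moser} and \eqref{campU}, we have $\mu(\e)\leq C\e H$.

\step1{Estimate of $I_2$}
By Theorem \ref{stability} and \eqref{volume}, $\int_{D_\rho(x)}(1+\Lambda\kappa)|R|\ud m\leq C\rho^dX$ for every $x$. Also $\kappa^2\leq\kappa\,\ue^{-\delta/(8\rho)}$, and the functions $\ue^{-\delta/(8\rho)}$, $\beta$, $\sigma$ vary by bounded factors on $D_\rho(x)$. So \eqref{fine1}, a covering, and \eqref{beta} give
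\begin{equation}\label{I2}
|I_2|\leq CX\Big(\frac1\rho\int_\Om\ue^{-\delta/(8\rho)}\beta+\e\int_\Om\sigma^{-d-1}\Big)\leq C\vartheta X .
\end{equation}

\step2{Reduction of $I_1$ to the boundary}
Let $a_j$ be the mean of $\nabla U_0$ over $D_{r_j}(x_0)$, and let $\cE_j=\cE(U_0;x_0,6r_j)$. Define $a(x)=\hat a(\sigma(x))$, where $\hat a$ is the piecewise linear function with $\hat a(r_j)=a_j$. Both $a_j$ and $a_{j+1}$ are within $C\cE_j$ of the slope which realizes $\cE_j$. Thus \eqref{campU} and Lemma \ref{layer} give
\begin{equation}\label{a}
|\hat a(r)|+r|\hat a'(r)|+\int|\hat a'(s)|\ud s\leq CH,\qquad\int_{A_j}\kappa|\nabla U_0-a|\leq C\e r_j^{d-1}\cE_j .
\end{equation}
For any continuous field $a$, the identity $\int_0^\infty(t-t_b)_+\ud\lambda=\e\ue^{-t_b/\e}$ and Lemma \ref{residual} show that
\begin{equation}\label{split}
F=\e\br{w\cB(g+w\cdot a)}+\cF[\nabla U_0-a]+\int_{\delta(x)}^\infty\int_0^t\br{w\,\big(w\cdot(a(x)-a(x_s))\big)}\ud s\ud\lambda .
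\end{equation}
Recall that $|\nabla\phi|\leq C\sigma^{1-d}$. By \eqref{w1} with $p=1$ and $W=\sigma^{1-d}$, the second term contributes at most $C\e\sum_j\cE_j\leq C\e H$ to $I_1$. By \eqref{a}, $|a(x)-a(x_s)|\leq CHs(1+s/\e)/\sigma(x)$. So the third term is $O(\e^2H\kappa/\sigma)$, and it contributes at most $C\e H\int_\Om\kappa\sigma^{-d}\leq C\e H$. Applying \eqref{fine2} to the first term, we obtain
\[
I_1=\e\int_{\p\Om}J[g+w\cdot a]\cdot\nabla\phi\ud S+O(\e H).
\]

\step3{The boundary integral}
We have $J[g+w\cdot a]=J[g]+\mathsf Aa$, where $\mathsf A=d\int_{w\cdot\nu<0}w\otimes w\,|w\cdot\nu|\ud w$ is a Lipschitz function of $\nu$. Let $z$ be a boundary point nearest to $x_0$, so that $|y-z|\leq2\sigma(y)$ on $\p\Om$. Put $J_*(r)=J[g](z)+\mathsf A(z)\hat a(r)$. Replacing $J[g+w\cdot a]$ by $J_*(\sigma)$ changes the integral by at most
\[
C\int_{\p\Om}\big(\omega_g(2\sigma)+H\omega(\sigma)\big)\sigma^{1-d}\ud S\leq CH .
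\]
By \eqref{a}, the supremum and the total variation of $J_*$ are at most $CH$. Writing $J_*(\sigma)$ as a superposition of the indicators of the balls $\{\sigma<r\}$, we see from Lemma \ref{cancel} that $|\int_{\p\Om}J_*(\sigma)\cdot\nabla\phi\ud S|\leq CH$. Therefore $|I_1|\leq C\e H$.

\step4{Synthesis}
By \eqref{close} and \eqref{I2},
\[
X\leq C\Lambda^2\e H+C\big(\omega(\e)|\ln\e|+\Lambda^{-1/2}\big)X .
\]
We fix $\Lambda$ large and then take $\e_0$ small. This gives $X\leq C\e H$, and \eqref{close} proves \eqref{est1}.

\step5{The first order term}
Let $\omega_g$ be Dini, so that $U_0\in C^1(\bar\Om)$ and $H$ is bounded. Now take $c_*=0$, and fix any $\xi\in C_c^\infty(\Om)$ with zero mean. Then $\phi$ is a fixed multiple of a test function with $\rho=1$, for which $\vartheta\to0$. By \eqref{fine1} and $\im R=O(\e)$, we have $I_2=o(\e)$.

We use \eqref{split} with $a=\nabla U_0$. The second term vanishes. By uniform continuity, the third is bounded by $o(\e)\kappa$, and so contributes $o(\e)$ to $I_1$. We apply \eqref{fine2} to the first term. On $\p\Om$ the vector $\nabla\phi$ is tangential, and $\int_{\s}w_1^2(w_d)_+\ud w=c_d/(d+1)$. Hence every weak-$*$ limit point $U_1$ of the bounded family $\e^{-1}(\bar u^\e-U_0)$ has zero mean and satisfies
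\begin{equation}\label{U1weak}
\int_\Om U_1\xi=\int_{\p\Om}\Big(J[g]+\frac{d\,c_d}{d+1}\nabla U_0\Big)\cdot\nabla\phi\ud S\qquad\text{for all }\xi,\phi\text{ as in \eqref{dualproblem}}.
\end{equation}
This is the weak form of \eqref{U1}, and it determines $U_1$. Finally, $\e^{-1}(u^\e-\bar u^\e)=-w\cdot\nabla u^\e$ is bounded and tends to $-w\cdot\nabla U_0$ in the sense of distributions.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{main3}]
We identify $\mathbb R^2$ with $\mathbb C$, and allow constants to depend on $\omega$. Note that $\omega(r)$ and $\omega(r^2)$ are subadditive, and that $r^{1/4}\leq C\omega(r)$ for bounded $r$.

\step1{A rough source}
Let $\Om$ be the unit disk, let $\tau=i\ue^{i\theta}$ be the unit tangent, and define
\[
g(\ue^{i\theta},w)=\operatorname{sgn}(\sin\theta)\,\omega(|\sin\theta|)\,(w\cdot\tau),
\]
with $g=0$ when $\sin\theta=0$. Then $\omega_g\leq C\omega$ and $G[g]=0$, so $U_0=0$. Also $J[g]=\frac2{3\pi}\operatorname{sgn}(\sin\theta)\omega(|\sin\theta|)\tau$.

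Take $\rho=4C_0\e$, $x_0=1-2\rho$ and $\xi(x)=\rho^{-2}\chi((x-x_0)/\rho)-\chi(x)$. Then $\phi$ is a bounded multiple of a test function. The Neumann function of the disk and the mean value property give $\phi(y)=-\frac1\pi\ln|y-x_0|+\text{const}$ for $|y|=1$. Hence
\[
\Big|\int_{\p\Om}J[g]\cdot\nabla\phi\ud S\Big|=\frac4{3\pi^2}\int_0^\pi\frac{x_0\sin\theta\ \omega(\sin\theta)}{|\ue^{i\theta}-x_0|^2}\ud\theta\geq c\int_\e^1\omega(r)\frac{\ud r}r-C .
\]
On the other hand, \eqref{duality} with $R=\Pi u^\e$ and \eqref{fine1} give $|I_1|\leq C\im{u^\e}$. Here $F=\e\br{w\cB g}$, so \eqref{fine2} yields
\[
\e\int_\e^1\omega(r)\frac{\ud r}r\leq C\im{u^\e}+C\e .
\]
Since $\e\leq C\im{u^\e}$ by \eqref{est1}, part (1) follows.

\step2{A rough domain}
Let $b(\theta)=c\operatorname{sgn}(\sin\theta)\,\omega(\sin^2\theta)$, with $c$ so small that $|b|\leq1/4$. This function is continuous and odd. Let $h$ be holomorphic in the unit disk with $h(0)=0$ and $\operatorname{Im}h=-b$ on the circle. Put $\Psi(z)=\int_0^z\ue^{h(s)}\ud s$. The conjugate Poisson formula gives $|\operatorname{Re}h(z)|\leq\frac14\ln\frac{1+|z|}{1-|z|}$. Since $\omega$ is not Dini, it also gives
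\[
\ln|\Psi'(r)|=-\frac1\pi\int_{-\pi}^\pi\frac{r\sin\theta\ b(\theta)}{|\ue^{i\theta}-r|^2}\ud\theta\to-\infty\qquad\text{as }r\uparrow1 .
\]
The first bound shows that $\Psi$ is continuous on the closed disk and that $\operatorname{Re}\Psi'\geq c|\Psi'|\geq c(1-|z|)^{1/4}$. Integrating along segments, we get $|\Psi(z_1)-\Psi(z_2)|\geq c|z_1-z_2|^{3/2}$. So $\Psi$ maps the disk conformally onto a Jordan domain $\Om$.

As $|\arg\Psi'|\leq1/4$, the function $\Psi'$ is in the Hardy space $H^2$. Therefore $\p\Om$ is rectifiable, with continuous tangent angle $\theta+\pi/2-b(\theta)$. It is thus a $C^1$ curve, and for $y_i=\Psi(z_i)\in\p\Om$,
\[
|\nu(y_1)-\nu(y_2)|\leq C|z_1-z_2|+C\omega(|z_1-z_2|^2)\leq C\omega(|y_1-y_2|).
\]

Take $g(x,w)=x_2$. It is compatible, since $\Om$ is symmetric about the real axis. The harmonic function $V=U_0\circ\Psi$ has Neumann data $n=2c_2|\Psi'|\operatorname{Im}\Psi$. These data have the sign of $\sin\theta$, because $\Psi$ is real on the real axis and $\operatorname{Re}\Psi'>0$. Hence, for $0<r<1$,
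\[
\p_2V(r)=\frac1\pi\int_{-\pi}^\pi\frac{n(\theta)\sin\theta}{|\ue^{i\theta}-r|^2}\ud\theta\geq c>0 .
\]
It follows that $|\nabla U_0(\Psi(r))|\geq c/|\Psi'(r)|\to\infty$. Therefore $\mu(\e)/\e\to\infty$, and the lower bound in \eqref{est2} proves part (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984).
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979).
\bibitem{DV} E. Dematt\`e and J. J. L. Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.
\bibitem{DLK} H. Dong, J. Lee and S. Kim, \emph{On conormal and oblique derivative problem for elliptic equations with Dini mean oscillation coefficients}, Indiana Univ. Math. J. 69 (2020).
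\bibitem{ES} H. Egger and M. Schlottbom, \emph{Diffusion asymptotics for linear transport with low regularity}, arXiv:1309.6880.
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013).
\bibitem{GS} J. Geng and Z. Shen, \emph{The Neumann problem and Helmholtz decomposition in convex domains}, J. Funct. Anal. 259 (2010).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GW1} Y. Guo and L. Wu, \emph{Geometric correction in diffusive limit of neutron transport equation in 2D convex domains}, Arch. Ration. Mech. Anal. 226 (2017); arXiv:1605.02362.
\bibitem{GW2} Y. Guo and L. Wu, \emph{Regularity of Milne problem with geometric correction in 3D}, arXiv:1610.00172.
\bibitem{GW3} Y. Guo and L. Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.
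\bibitem{KLS} C. Kenig, F. Lin and Z. Shen, \emph{Periodic homogenization of Green and Neumann functions}, Comm. Pure Appl. Math. 67 (2014).
\bibitem{LK} E. W. Larsen and J. B. Keller, \emph{Asymptotic solution of neutron transport problems for small mean free paths}, J. Math. Phys. 15 (1974).
\bibitem{Ou} Z. Ouyang, \emph{Diffusive limit of the unsteady neutron transport equation in bounded domains}, arXiv:2303.15424.
\bibitem{OW} Z. Ouyang and L. Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.
\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998).
\bibitem{So} E. H. Sondheimer, \emph{The mean free path of electrons in metals}, Adv. Phys. 1 (1952).
\bibitem{Wu} L. Wu, \emph{Asymptotic analysis of transport equation in bounded domains}, arXiv:2002.02766.
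\bibitem{WG} L. Wu and Y. Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys. 336 (2015); arXiv:1404.2583.
\end{thebibliography}

\end{document}
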